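\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\newcommand{\qed}{\hspace*{\fill}$\Box$}
\newcommand{\inj}{{\rm inj}}
\newcommand{\comp}{{\rm comp}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Maximizing the reliability of a dense graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The {\em reliability} $R(G,p)$ of a graph $G$ is the probability that $G$ stays connected when each edge is kept independently with probability $p$. A graph is {\em uniformly most reliable} if, for every $p$, no graph with the same numbers of vertices and edges has larger reliability. Tur\'an graphs are known to maximize the number of spanning trees, and it is an old question whether they are uniformly most reliable. Apart from small examples, this was known only when every part has at most two vertices.

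We show that there is a constant $r_0$ such that every Tur\'an graph with at least $r_0$ parts is uniformly most reliable, whatever the sizes of the parts, and is the unique maximizer for each $p$. For the remaining Tur\'an graphs, including $K_{d,d}$, we obtain the same conclusion for all $p\ge C/n$, where $n$ is the number of vertices and $C$ is a constant. The proofs use inclusion-exclusion to reduce the comparison to counts of subgraphs on three vertices.
\end{abstract}

\section{Introduction}

For a finite graph $G$ and $0<p<1$, let $G_p$ be the random spanning subgraph that keeps each edge independently with probability $p$. The {\em (all-terminal) reliability} of $G$ is
$$
R(G,p)=\Pr(G_p\mbox{ is connected}).
$$
We call $G$ {\em uniformly most reliable} if $R(G,p)\ge R(G',p)$ for all $p$ and all $G'$ with the same numbers of vertices and edges as $G$. (Graphs are simple unless we call them multigraphs, and logarithms are natural.)

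Reliability combines several familiar parameters. Near $p=0$ it is governed by the number of spanning trees, and near $p=1$ by the numbers of small edge cuts. It is also the limit, after normalization, of the ferromagnetic Potts partition function as the number of colors tends to zero. In that sense it is a weighted count of graph homomorphisms.

\medskip

The search for uniformly most reliable graphs goes back to Kelmans \cite{Kelmans} and Boesch \cite{Boesch}; see the surveys \cite{BSS,Romero}. Such graphs need not exist for given numbers of vertices and edges \cite{Kelmans,Myrvold}. The infinite families that we know of lie at the two extremes of density. At one extreme the number of edges exceeds the number of vertices by a bounded amount (see \cite{BCHB} for recent work in this range). At the other, Kelmans \cite{Kelmans} and Satyanarayana, Schoppmann and Suffel \cite{SSS} showed that the complement of a matching is uniformly most reliable, and Archer, Graves and Milan \cite{AGM} treated some classes with slightly fewer edges.

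Between the extremes the natural candidates are the {\em Tur\'an graphs}. Here $T_r(n)$ is the complete $r$-partite graph on $n$ vertices whose part sizes differ by at most one. Cheng \cite{Cheng} proved that a regular Tur\'an graph has the most spanning trees among graphs with its numbers of vertices and edges, and Petingi and Rodr\'{\i}guez \cite{PR} removed the regularity assumption. These results concern the limit $p\to0$, and they lead to the following question, whose best-known case is that of $K_{d,d}$.

\begin{question}\label{q}
Is $T_r(n)$ uniformly most reliable?
\end{question}

Complements of matchings are exactly the Tur\'an graphs whose parts have at most two vertices. Beyond these, we know of positive answers only for individual small graphs such as $K_{3,3}$ and $K_{4,4}$ (see \cite{Romero}). Our main result answers the question, for every $n$, for all but finitely many values of $r$.

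\begin{thm}\label{thm-main}
There is a constant $r_0$ with the following property. Let $n\ge r\ge r_0$, and let $G$ be a graph with the same numbers of vertices and edges as $T_r(n)$, not isomorphic to it. Then
$$
R(G,p)<R(T_r(n),p)\qquad\mbox{for all }0<p<1.
$$
\end{thm}

This gives uniformly most reliable graphs with complements of every degree up to a constant multiple of $n$. When $p$ is not too small we need no assumption on $r$.

\begin{thm}\label{thm-large}
There is a constant $C$ with the following property. Let $n\ge r\ge2$, and let $G$ be a graph with the same numbers of vertices and edges as $T_r(n)$, not isomorphic to it. Then $R(G,p)<R(T_r(n),p)$ whenever $C/n\le p<1$.
\end{thm}

We do not settle Question \ref{q} completely. The case $r<r_0$, $p<C/n$, in which the reliabilities are exponentially small in $n$, remains open. We have not tried to make $r_0$ or $C$ explicit.

\medskip

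Our approach comes from Galvin's work on $H$-colorings of regular graphs \cite{Galvin}, which develops a method of Lazebnik \cite{Lazebnik}. Galvin expands the number of colorings by inclusion-exclusion over sets of edges. The smallest sets contribute equally for all competing graphs, the first terms that differ count triangles or other small subgraphs, and these terms decide the comparison. The corresponding expansion for reliability is as follows. Given a weight $v_e$ for each edge $e$ of $K_n$, put
$$
Q({\bf v})=\sum_{S}\prod_{e\in S}v_e,
$$
where $S$ ranges over the edge sets of connected spanning subgraphs. Then $R(G,p)=(1-p)^{|E(G)|}Q({\bf v})$ when $v_e=p/(1-p)$ on $E(G)$ and $v_e=0$ elsewhere.

\begin{lemma}\label{lem-incexc}
Fix $\bar v>0$ and put $\bar p=\bar v/(1+\bar v)$. For $A\subseteq E(K_n)$ let
$$
\Lambda(A)=\frac{\Pr(A\cup (K_n)_{\bar p}\mbox{ is connected})}{R(K_n,\bar p)}.
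$$
If $1+v_e=(1+\bar v)(1+b_e)$ for all $e$, then
$$
Q({\bf v})=Q(\bar v,\ldots,\bar v)\sum_{A\subseteq E(K_n)}\Lambda(A)\prod_{e\in A}b_e.
$$
\end{lemma}

To see this, write $v_e=b_e+\bar v+b_e\bar v$ and expand. The result is the sum of $\bar v^{|B|}\prod_{e\in A}b_e$ over all pairs $(A,B)$ with $A\cup B$ connected and spanning.

In \cite{Galvin} the later terms are controlled by taking the number of colors very large in terms of $n$. We have no such parameter. Instead we show that the difference in each later term is a small multiple of the difference in the leading terms. Davies, Jenssen and Perkins \cite{DJP} used this strategy with the cluster expansion to treat matchings in regular graphs. Our leading terms involve the degree sequence and the number of induced two-edge paths in the complement, the same two quantities that appear in the work on spanning trees in \cite{PR}.

\medskip

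Section \ref{sec-count} compares subgraph counts in $G$ and $T_r(n)$. Section \ref{sec-large} proves Theorem \ref{thm-large} by expanding over small sets of vertices that become cut off. Section \ref{sec-small} uses Lemma \ref{lem-incexc} to handle $p<C/n$, which completes the proof of Theorem \ref{thm-main}.

\section{Comparing subgraph counts in $G$ and $T_r(n)$}\label{sec-count}

Throughout, $T=T_r(n)$ and $G$ have a common vertex set $V$ and equally many edges. Their complements are $H_0$ and $H$ respectively. For a quantity $X$ that depends on the graph, $\partial X$ denotes its value for $G$ minus its value for $T$.

Put $s=\lfloor n/r\rfloor$ and $k_x=1+\deg_H(x)$. In $H_0$ the corresponding numbers are all $s$ or $s+1$, at least one is $s$, and they have the same sum as the $k_x$. Define
\begin{eqnarray*}
\sigma&=&\textstyle\sum_x(k_x-s)(k_x-s-1),\\
\tau&=&\mbox{the number of induced two-edge paths in $H$, and}\\
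\nu&=&\textstyle\sum_{xy\in E(H)}(k_x-k_y)^2.
\end{eqnarray*}
These are non-negative integers, and they vanish when $G=T$. If $\sigma=\tau=0$ then $H$ is a disjoint union of cliques with the degree sequence of $H_0$. Hence $\sigma+\tau\ge1$ unless $G\cong T$.

Let $I\subseteq[1,\Delta]$ be an interval of integers containing $s$, $s+1$ and every $k_x$, where $\Delta\le n$. If the second differences of $f:I\to{\mathbb R}$ are at most $L$ in absolute value, then subtracting the linear function that agrees with $f$ at $s$ and $s+1$ gives
\begin{equation}\label{degfn}
\Big|\partial\sum_xf(k_x)\Big|\le L\sigma/2.
\end{equation}
In the same way $\partial\sum_xk_x^2=\sigma$.

An edge $xy$ of $H$ with $k_x\ne k_y$ lies in an induced two-edge path, so there are at most $2\tau$ such edges. For each of them $(k_x-k_y)^2\le3(1+\eta_x^2+\eta_y^2)$, where $\eta_x$ is the distance from $k_x$ to $\{s,s+1\}$. Since $\sum_x\eta_x^2\le\sigma$, we get
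\begin{equation}\label{nu}
\nu\le3\Delta\sigma+6\tau.
\end{equation}

For a multigraph $F$ (loops allowed) and a symmetric matrix $g$ indexed by $V$, let
$$
\hom(F,g)=\sum_{\phi:V(F)\to V}\ \prod_{uu'\in E(F)}g_{\phi(u)\phi(u')},
$$
and let $\inj(F,g)$ be the same sum over injective $\phi$. M\"obius inversion over the partitions $\pi$ of $V(F)$ gives
\begin{equation}\label{mob}
\inj(F,g)=\sum_\pi\mu(\pi)\hom(F/\pi,g),\qquad\mu(\pi)=\prod_{B\in\pi}(-1)^{|B|-1}(|B|-1)!.
\end{equation}
We allow each vertex $u$ of $F$ to {\em carry} a function $f_u$ on $I$. In that case each summand is multiplied by $\prod_uf_u(k_{\phi(u)})$, and a vertex of $F/\pi$ carries the product of the functions in its block.

Call $f:I\to[0,1]$ {\em $\lambda$-smooth} if its first and second differences are at most $\lambda$ and $\lambda^2$ in absolute value. A product of $\lambda_i$-smooth functions is $(\sum\lambda_i)$-smooth. Write $H^\circ$ for the adjacency matrix of $H$ plus the identity matrix.

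\begin{lemma}\label{lem-count}
Let $F$ have $j$ vertices and $\ell$ components. Suppose that each vertex $u$ carries a $\lambda_u$-smooth function, and put $\lambda=j/\Delta+\sum_u\lambda_u$. Then
$$
|\partial\hom(F,H^\circ)|\le2j^3n^{\ell-1}\Delta^{j-\ell}\left(\lambda^2\sigma+\frac{\lambda^2\nu}{\Delta}+\frac{\tau}{\Delta^2}\right).
$$
The term in $\tau$ may be omitted if $F$ has no cycle of length at least $3$.
\end{lemma}

\noindent{\em Proof}: The count is multiplicative over components, and a component with $i$ vertices contributes at most $n\Delta^{i-1}$. By telescoping we may therefore assume that $F$ is connected. The case $j=1$ is (\ref{degfn}), so let $j\ge2$, and let $F_0$ be a spanning tree of $F$.

Consider a map that is counted for $F_0$ but not for $F$. Its image is connected and is not a clique, so it contains an induced two-edge path. To specify such a map, choose the path, then a preimage of each of its vertices, and then the other images one at a time along edges of $F_0$. This gives at most $\tau j^3\Delta^{j-3}$ maps. There are none for $H_0$, and none if $F$ has no cycle of length at least $3$.

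It remains to treat $F_0$. Put $W=\sum_xk_x$. Choose a random map $\phi$ by sending a root $u_0$ to $x$ with probability $k_x/W$, and then sending each child to a uniform element of the closed $H$-neighborhood of its parent's image. A given homomorphism has probability $W^{-1}\prod_uk_{\phi(u)}^{1-\deg u}$. With $X_u=k_{\phi(u)}$ and $\psi_u(k)=f_u(k)(k/\Delta)^{\deg u-1}$, this gives
$$
\hom(F_0,H^\circ)=W\Delta^{j-2}\,\E\prod_u\psi_u(X_u).
$$
Along each path of $F_0$ we see a stationary reversible walk. So with $X=X_{u_0}$, each pair $(X,X_u)$ is exchangeable, and $\E(X_u-X)^2\le\theta:=2j^2\nu/W$.

Put $\xi_u=\psi_u(X_u)-\psi_u(X)$ and $\Psi_u=\prod_{u'\ne u}\psi_{u'}$. By Taylor's formula,
$$
\Big|\prod_u\psi_u(X_u)-\prod_u\psi_u(X)-\sum_u\xi_u\Psi_u(X)\Big|\le\frac12\Big(\sum_u|\xi_u|\Big)^2,
$$
and the right-hand side has expectation at most $\lambda^2\theta/2$. Exchangeability gives
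$$
\E\,\xi_u\Psi_u(X)=-\tfrac12\,\E\,\xi_u\big(\Psi_u(X_u)-\Psi_u(X)\big),
$$
and the absolute values of these terms also sum to at most $\lambda^2\theta/2$. Hence $\hom(F_0,H^\circ)$ is within $2j^2\lambda^2\Delta^{j-2}\nu$ of
$$
W\Delta^{j-2}\,\E\prod_u\psi_u(X)=\Delta^{j-1}\sum_x(k_x/\Delta)^{j-1}\prod_uf_u(k_x).
$$
For $H_0$ there is no error, as $\nu=0$. The summand on the right is a $\lambda$-smooth function of $k_x$, so (\ref{degfn}) completes the proof. \qed

\section{Proof of Theorem \ref{thm-large}}\label{sec-large}

Put $q=1-p$, $v=p/q$ and $w=-\log q$, so that $w\le v\le we^w$. A {\em digraph on $G[U]$} is a set $D$ of arcs, each of which is an orientation of an edge of $G[U]$; both orientations may be present. Let ${\cal D}(U)$ be the set of those in which every weak component is strongly connected, and let $\comp(D)$ be the number of components. If $U$ is a union of $i$ components of $G_p$, put $Z_U=(-1)^i$, and otherwise put $Z_U=0$.

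The first part of the next lemma comes from a coupling of McDiarmid \cite{McD}. The second is a version of a known relation between connected graphs and strongly connected digraphs (compare \cite{PD}).

\begin{lemma}\label{lem-dir}
(i) For any loopless multigraph $G$ and any vertex $x_0$, we have $R(G,p)\le\prod_{x\ne x_0}(1-q^{\deg x})$.

(ii) For any graph $G$ and any $U\subseteq V(G)$,
$$
\E Z_U=\prod_{x\in U}q^{\deg x}\sum_{D\in{\cal D}(U)}(-1)^{\comp(D)}v^{|D|}.
$$
\end{lemma}

\noindent{\em Proof}: Form a random digraph by keeping each of the two orientations of each edge independently with probability $p$. When we explore the set of vertices that can reach $x_0$, we examine at most one orientation of each edge. So this set has the same distribution as the component of $x_0$ in $G_p$. If it is the whole vertex set then every $x\ne x_0$ has an outgoing arc, which gives (i).

Each side of (ii) has the form $q^{e(U,V\setminus U)}\theta(U)$, where $e(\cdot,\cdot)$ counts edges between two sets, $\theta(U)$ depends only on $G[U]$, and $\theta(\emptyset)=1$. For both sides we have
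$$
\sum_{W\subseteq U}q^{e(W,U\setminus W)}\theta(W)=0\qquad(U\ne\emptyset).
$$
Indeed, for the left side this sum is the expectation of $\sum_{\cal A}(-1)^{|{\cal A}|}$, where ${\cal A}$ ranges over sets of components of $G[U]_p$. For the right side it is the same, with ${\cal A}$ ranging over sets of sink strong components of the random digraph on $G[U]$. There is always at least one component and at least one sink, so both sums vanish. The recurrence determines $\theta$. \qed

\medskip

For the rest of this section assume $C/n\le p<1$, and put
$$
d=n-s,\qquad c=wd,\qquad N=\lfloor n/200\rfloor.
$$
Then $n>C$ and $c\ge C/2$, so by the choice of $C$ we may take both $n$ and $c$ larger than any given constant. Also $c/n\le w\le2c/n$. Constants $K$ and implied constants are absolute.

Let $I$ be the set of integers $k\in[1,n]$ with $-4/w\le k-s\le1+3/w$. Put
$$
\chi(k)=\frac{1}{e^{w(n-k)}-1},\qquad M=6\max_{k\in I}\chi(k).
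$$
Differentiation shows that $\chi/M$ is $w$-smooth on $I$. Moreover $M\le e^{-0.99c}$, and for $k,k'\in I$ we have
\begin{equation}\label{chi}
\chi(k)\ge e^{-c-4},\qquad|\chi(k)-\chi(k')|\ge we^{-c-4}|k-k'|.
\end{equation}
Write $\chi_x=\chi(k_x)$, and define $\Pi(G)=\prod_x(1-q^{\deg_Gx})$ and $Y(G)=\sum_{j=0}^NY_j(G)$, where
$$
Y_j(G)=\sum_{|W|=j}\ \prod_{x\in W}\chi_x\sum_{D}(-1)^{\comp(D)}v^{|D|}
$$
and $D$ ranges over the members of ${\cal D}(W)$ with no isolated vertex. Thus $Y_0=1$ and $Y_1=0$. Note that $\Pi(T)\ge e^{-n}$.

Now let $D$ range over all digraphs on $\{1,\ldots,j\}$ in which every vertex has an outgoing arc. Then $\sum_D(2v)^{|D|}=((1+2v)^{j-1}-1)^j\le(2jwe^{3wj})^j$. For $j\le N$ we have $wj\le c/100$. So for any constant $K$, once $C$ is large enough,
\begin{equation}\label{small}
\frac{(KnM)^j}{j!}\sum_D(2v)^{|D|}\le e^{-0.9cj}\qquad(2\le j\le N).
\end{equation}

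\begin{lemma}\label{lem-approx}
If $k_x\in I$ for all $x$, then $|Y(G)-1|\le2e^{-1.8c}$ and
$$
R(G,p)\le\Pi(G)Y(G)+e^{-cn/1000}.
$$
For $T$ we also have $R(T,p)\ge\Pi(T)Y(T)-e^{-cn/1000}$.
\end{lemma}

\noindent{\em Proof}: The first statement follows from (\ref{small}). Call a component of $G_p$ {\em small} if it has at most $N$ vertices. If the small components cover at most $N$ vertices, then $\sum_{|U|\le N}Z_U$ is the indicator of the event that there is no small component. Otherwise this sum is at most $2^n$ in absolute value, and some set $S$ with $N<|S|\le2N$ is a union of components. Since $G$ has minimum degree at least $0.45n$, at least $0.44nN$ edges leave any such $S$. Hence
$$
\Pr(\mbox{no small component})=\sum_{|U|\le N}\E Z_U+O(4^ne^{-0.44cN}).
$$
The left side is at least $R(G,p)$. For $T$ it exceeds $R(T,p)$ by at most $2^ne^{-0.44cN}$. Indeed, the second smallest Laplacian eigenvalue of $T$ is at least $\lfloor n/2\rfloor$, so every cut of $T$ with both sides larger than $N$ has at least $0.44nN$ edges.

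Apply Lemma \ref{lem-dir}(ii), and split $U$ into the set $S$ of isolated vertices of $D$ and the remaining set $W$. Each $x\in S$ contributes the factor $-q^{\deg x}$. If we replace the condition $|S|+|W|\le N$ by $|W|\le N$, the sum becomes $\Pi(G)Y(G)$. By (\ref{small}), the terms added with $|W|=j$ have total absolute value at most $e^{-0.9cj}2^nM^{N-j}\le2^ne^{-0.9cN}$. Together these errors are less than $e^{-cn/1000}$. \qed

\medskip

\noindent{\em Proof of Theorem \ref{thm-large}}: Suppose that $G\not\cong T$ and $R(G,p)\ge R(T,p)$. We first restrict the degrees of $G$. Some vertex $x_0$ has degree at least $d$, so Lemmas \ref{lem-dir}(i) and \ref{lem-approx} give
$$
\Pi(G)\ge(1-e^{-c})R(G,p)\ge(1-e^{-c})R(T,p)\ge(1-e^{-c})^2\,\Pi(T).
$$
Put $i_x=k_x-s$ and $\gamma_w(i)=e^{wi}-1-i(e^w-1)$. This function is non-negative on the integers and vanishes at $0$ and $1$. Expanding the logarithms, we find
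$$
3e^{-c}\ge\log\frac{\Pi(T)}{\Pi(G)}=\sum_{l\ge1}\frac{e^{-lc}}{l}\sum_x\gamma_{lw}(i_x)\ge e^{-c}\sum_x\gamma_w(i_x).
$$
For $i\ge2$ we have $\gamma_w(i)\ge w^2i(i-1)/2$. For $i\le-1$ we have both $\gamma_w(i)\ge w|i|-1$ and $\gamma_w(i)\ge e^{wi}w^2i(i-1)/2$. It follows that $k_x\in I$ for every $x$, and that
\begin{equation}\label{Pi}
\Pi(G)\le\Pi(T)\exp\{-e^{-c}w^2\sigma/200\}.
\end{equation}

We now compare $Y(G)$ with $Y(T)$, starting with $j=2$. Here
$$
Y_2=-v^2\sum_{xy\in E(G)}\chi_x\chi_y=-\frac{v^2}{2}\Big(\big(\sum_x\chi_x\big)^2-\sum_xk_x\chi_x^2+\sum_{xy\in E(H)}(\chi_x-\chi_y)^2\Big).
$$
The last sum vanishes for $T$. Using (\ref{degfn}) for the first two sums and (\ref{chi}) for the last, we get
\begin{equation}\label{Y2}
\partial Y_2\le O(e^{-1.8c}w^2\sigma)-e^{-2c-9}w^2\nu/n^2.
\end{equation}

For the later terms, let $F$ be a graph on $j\le N$ vertices, each carrying $\chi$. Apply (\ref{mob}) and Lemma \ref{lem-count} with $\Delta=n$ and $\lambda\le2jw$, and use $\sum_\pi|\mu(\pi)|n^{|\pi|-j}=\prod_{i<j}(1+i/n)\le2^j$. This gives
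\begin{equation}\label{injdiff}
|\partial\,\inj(F,H^\circ)|\le(KnM)^j(\Omega+\tau/n^3),\qquad\mbox{where }\Omega=\frac{w^2\sigma}{n}+\frac{w^2\nu}{n^2}.
\end{equation}
The term in $\tau$ is absent when $F$ is a forest on three vertices.

The adjacency matrix of $G$ is $J-H^\circ$, where $J$ is the all-ones matrix. So the weighted number of embeddings of a digraph $D$ in $G$ is a signed sum of at most $2^{|D|}$ terms $\inj(F,H^\circ)$. By (\ref{small}) and (\ref{injdiff}),
\begin{equation}\label{Y4}
\sum_{j\ge4}|\partial Y_j|\le2e^{-3.6c}(\Omega+\tau/n^3).
\end{equation}

For $j=3$, the strongly connected digraphs on a triangle have total weight $\theta=2v^3+9v^4+6v^5+v^6$, and those on a two-edge path have total weight $v^4$. Let $S_i$ count the pairs consisting of a triple $\{x,y,z\}$ and a set of $i$ edges of $H$ inside it, each pair having weight $\chi_x\chi_y\chi_z$. By inclusion-exclusion,
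$$
Y_3=-\theta(S_0-S_1+S_2-S_3)-v^4(S_1-2S_2+3S_3).
$$
Moreover $3S_3=S_2-\tau_\chi$, where $\tau_\chi$ is the weighted number of induced two-edge paths in $H$. So $Y_3$ equals $-(\theta/3-v^4)\tau_\chi$ plus a combination of $S_0$, $S_1$ and $S_2$ with coefficients $O(\theta)$. These three quantities count forests. Since $\theta/3-v^4\ge2v^3/3$, we obtain from (\ref{chi}), (\ref{small}) and (\ref{injdiff}) that
\begin{equation}\label{Y3}
\partial Y_3\le O(e^{-2.7c}\Omega)-e^{-3c-13}\tau/n^3.
\end{equation}

Add (\ref{Y2}), (\ref{Y4}) and (\ref{Y3}). For large $c$ the negative terms absorb the errors in $\nu$ and $\tau$, leaving
$$
\partial Y\le O(e^{-1.8c}w^2\sigma)-e^{-3c-14}\tau/n^3.
$$
The error in $\sigma$ is absorbed by (\ref{Pi}). As $Y(T)$ is close to $1$ and $\sigma+\tau\ge1$, we conclude that
$$
\Pi(G)Y(G)\le\Pi(T)Y(T)\exp\{-e^{-4c}/n^3\}.
$$
Since $\Pi(T)\ge e^{-n}$, the gap between $\Pi(T)Y(T)$ and $\Pi(G)Y(G)$ exceeds $2e^{-cn/1000}$. Lemma \ref{lem-approx} now gives $R(G,p)<R(T,p)$, a contradiction. \qed

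\section{Proof of Theorem \ref{thm-main}}\label{sec-small}

By Theorem \ref{thm-large} we may assume $p<C/n$. Constants in this section may depend on $C$, and $o(1)$ refers to $n\to\infty$, uniformly in $p$. Recall that $n\ge r\ge r_0$. We use two published results.

\begin{itemize}
\item (Stepanov \cite{Stepanov}.) If $n\bar p\to c$ with $0<c<\infty$, then $R(K_n,\bar p)=(1-e^{-c})^ne^{o(n)}$.
\item (Br\"and\'en and Huh \cite[Theorems 2.30 and 4.10]{BH}.) For a matroid with rank function ${\rm rk}$ and $0<a\le1$, the polynomial $\sum_Sa^{-{\rm rk}(S)}\prod_{e\in S}v_e$ is log-concave on the positive orthant.
\end{itemize}
Apply the second result to the cycle matroid of $K_n$, multiply by $a^{n-1}$ and let $a\to0$. This shows that $Q$ is log-concave on the positive orthant.

Let $\rho=|E(H)|/{n\choose2}$, so that $\rho\le s/(n-1)\le2/r$. With $v=p/(1-p)$, put
$$
\bar v=(1-\rho)v,\qquad\beta=\frac{v}{1+\bar v},\qquad c=n\log(1+\bar v),\qquad z=e^{-c}.
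$$
(This $c$ replaces the one in Section \ref{sec-large}.) Then $0<c\le2C$, and $\beta n/(1-z)$ lies between two positive constants.

Let $h$ be the matrix with zero diagonal whose other entries are $1-\rho$ on edges of $H$ and $-\rho$ on edges of $G$. Define $h_0$ from $H_0$ in the same way. For a symmetric matrix $g$ with zero diagonal, put
$$
\Phi(g)=\sum_{m\ge0}\Phi_m(g),\qquad\Phi_m(g)=(-\beta)^m\sum_{|A|=m}\Lambda(A)\prod_{xy\in A}g_{xy}.
$$
For $0\le t\le1$ the weights $v_e=\bar v-tvh_e$ are non-negative and satisfy $1+v_e=(1+\bar v)(1-t\beta h_e)$. At $t=1$ they equal $v$ on $E(G)$ and $0$ elsewhere. So by Lemma \ref{lem-incexc} our goal is to show that $\Phi(h)<\Phi(h_0)$, and we know that
\begin{equation}\label{concave}
\mbox{$t\mapsto\Phi(th)$ is log-concave on $[0,1]$, with value $1$ at $t=0$.}
\end{equation}
We begin by estimating $\Lambda$. Put $\zeta_j=(1-z^j)/(1-z)^j$.

\begin{lemma}\label{lem-Lambda}
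For all $A$ we have $\Lambda(A)\le(1-e^{-c/2})^{-|A|}$. If $|A|$ is bounded and the components of $A$ have $j_1,\ldots,j_\ell$ vertices, then $\Lambda(A)=(1+o(1))\zeta_{j_1}\cdots\zeta_{j_\ell}$.
\end{lemma}

\noindent{\em Proof}: The value of $\Lambda$ depends only on the vertex sets of the components, and we build these one vertex at a time. So let $B$ be a component of $(V,A)$ with $j\ge1$ vertices, let $y\notin B$ be an isolated vertex, and obtain $A'$ from $A$ by joining $y$ to $B$.

Let $C_1,C_2,\ldots$ be the components that remain after deleting $B$ and $y$ from $A\cup(K_n)_{\bar p}$. The union with $A'$ is connected exactly when each $C_i$ sends an edge to $B\cup\{y\}$. Given this and the $C_i$, the events that $C_i$ sends edges to both $B$ and $y$ are independent. They have probabilities $\omega_j(c|C_i|/n)$, where
$$
\omega_j(t)=\frac{(1-e^{-jt})(1-e^{-t})}{1-e^{-(j+1)t}}.
$$
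The union with $A$ is connected exactly when, in addition, one of these events occurs or $y$ has an edge to $B$. Therefore
\begin{equation}\label{ratio}
\frac{\Lambda(A)}{\Lambda(A')}=\E'\Big[1-e^{-cj/n}\prod_i\big(1-\omega_j(c|C_i|/n)\big)\Big],
\end{equation}
where $\E'$ is conditional on $A'\cup(K_n)_{\bar p}$ being connected. We have $1-\omega_j(t)\le1-\omega_1(t)\le e^{-t/2}$ and $\sum_i|C_i|=n-j-1$. So (\ref{ratio}) is at least $1-e^{-c/2}$, which proves the first statement.

For the second we show that (\ref{ratio}) equals $(1+o(1))\omega_j(c)$; this suffices because $\omega_j(c)=\zeta_j/\zeta_{j+1}$. Passing to a subsequence, we may assume that $c$ converges. If $c\to0$, the claim follows from $\omega_j(t)=(1+O(t))jt/(j+1)$. If the limit is positive then, since $\omega_j(t)\le t$, it is enough to show that some $C_i$ has $n-o(n)$ vertices with conditional probability $1-o(1)$.

Fix a small $\gamma>0$, and let $Z$ be the bounded set of vertices covered by $A'$. Suppose that $A'\cup(K_n)_{\bar p}$ is connected and that every $C_i$ has fewer than $(1-\gamma)n$ vertices. Then $V\setminus Z$ splits into sets $S_1$ and $S_2$, of sizes $\alpha_1n,\alpha_2n\ge\gamma n/3$, with no edge between them. Moreover, each $S_i\cup Z$ induces a connected graph once $Z$ is contracted to a point. By Lemma \ref{lem-dir}(i) and a union bound over splits, this has probability at most
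$$
e^{o(n)}\max_{\alpha_1,\alpha_2}\exp\Big\{n\sum_{i=1}^2\alpha_i\Big(\log\frac{1-e^{-c\alpha_i}}{\alpha_i}-\frac{c(1-\alpha_i)}{2}\Big)\Big\}.
$$
The inner bracket equals $\log(2\sinh(c\alpha_i/2)/\alpha_i)-c/2$. This is strictly increasing in $\alpha_i$, and it equals $\log(1-e^{-c})$ at $\alpha_i=1$. By Stepanov's estimate the probability is therefore $o(R(K_n,\bar p))$. The event we condition on has probability at least $R(K_n,\bar p)$, so we are done. \qed

\medskip

In particular $\beta^{|A|}\Lambda(A)\le(K/n)^{|A|}$ for a constant $K$. We next rewrite $\Phi$ in terms of homomorphism counts, in order to exploit the small row sums of $h$. Below, $P_i$ is the path on $i$ vertices.

\begin{lemma}\label{lem-coeff}
For $1\le m\le n/2$ we have
$$
\Phi_m(g)=n^{-m}\sum_Fa(F)\hom(F,g),
$$
where $F$ ranges over the loopless multigraphs with $m$ edges and no isolated vertex, and $a(F)$ does not depend on $g$. There are constants $K_1\ge2$ and $\kappa>0$ such that the sum of $|a(F)|$ over those $F$ with $j$ vertices is at most $K_1^mm!/j!$, and such that, for large $n$,
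$$
a(P_3)\le-\kappa,\qquad a(K_3)\ge\kappa,\qquad a(P_4)=o(1).
$$
\end{lemma}

\noindent{\em Proof}: Take $m$ disjoint edges with labeled ends. For a partition $\alpha$ of the $2m$ ends, let $F_\alpha$ be the multigraph obtained by identifying the ends in each block. Then
$$
\Phi_m(g)=\frac{(-\beta)^m}{2^mm!}\sum_{\alpha:\ F_\alpha\ {\rm simple}}\Lambda(F_\alpha)\,\inj(F_\alpha,g).
$$
By (\ref{mob}) this is a combination of terms $\hom(F_\pi,g)$ with $\pi$ coarser than $\alpha$. The terms in which $F_\pi$ has a loop vanish.

Fix $\pi$. The absolute values of the M\"obius coefficients, summed over $\alpha$, total at most $\prod_{B\in\pi}2^{|B|}|B|!$, since a set of size $i$ has at most $2^ii!$ ordered partitions. The sum of $\prod_B|B|!$ over all $\pi$ with $j$ blocks is ${2m-1\choose j-1}(2m)!/j!$. So the sum of $|a(F)|$ in question is at most $K^m16^m(2m)!/(2^mm!j!)\le(32K)^mm!/j!$.

Listing the simple graphs that have $P_3$, $K_3$ or $P_4$ as a quotient, we find
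\begin{eqnarray*}
a(P_3)&=&(\beta n)^2\left(\tfrac12\Lambda(P_3)-\tfrac12\Lambda(2K_2)\right),\\
a(K_3)&=&-(\beta n)^3\left(\tfrac16\Lambda(K_3)-\tfrac12\Lambda(P_4)+\tfrac12\Lambda(P_3\cup K_2)-\tfrac16\Lambda(3K_2)\right),\\
a(P_4)&=&-(\beta n)^3\left(\tfrac12\Lambda(P_4)-\Lambda(P_3\cup K_2)+\tfrac12\Lambda(3K_2)\right).
\end{eqnarray*}
With $b=\beta n/(1-z)$, Lemma \ref{lem-Lambda} shows that these equal $-b^2z/2$, $b^3z^3/3$ and $0$ respectively, up to $o(1)$. Since $z\ge e^{-2C}$, the lemma follows. \qed

\medskip

\noindent{\em Proof of Theorem \ref{thm-main}}: We choose a small constant $\eps>0$, and then choose $r_0$ large in terms of $\eps$. Implied constants do not depend on $\eps$ or $r$. We write $j$ and $m$ for the numbers of vertices and edges of $F$.

Let $K_2\ge1$ be the absolute constant in (\ref{lip}) below, and put $L=K_1K_2$ and $m_0=\lfloor n/(2L)\rfloor$. Set
$$
t(F,g)=n^{-\min(m,j)}\hom(F,g).
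$$
Then $|t(F,g)|$ is at most the product of the corresponding quantities for the components of $F$. By Lemma \ref{lem-coeff}, for each $j$ we have
\begin{equation}\label{sum}
\sum_{F:\ j\ {\rm vertices},\ m\le m_0}|a(F)|K_2^mn^{\min(m,j)-m}\le\sum_{m\le j}L^m+\sum_{j<m\le m_0}L^j\Big(\frac{Lm}{n}\Big)^{m-j}\le3L^j.
\end{equation}
For bounded $j$, the terms with $m>j$ contribute $O(1/n)$.

Let $\Sigma(g)$ be the sum of the squares of the row sums of $g$. Call a symmetric matrix $g$ with zero diagonal {\em admissible} if its entries lie in $[-1,1]$ and sum to zero, and
$$
\sum_{x,y}|g_{xy}|\le2n^2/r,\qquad\max_x\sum_y|g_{xy}|\le\eps n,\qquad\Sigma(g)\le\eps^2n^2.
$$
For such $g$ we have $|\Phi_m(g)|\le(Kn/r)^m/m!$. So once $r$ is large, the terms with $m>m_0$ contribute $O(2^{-m_0})$.

Let $F$ be connected and $g$ admissible. If $F=K_2$ then $t(F,g)=0$. If $F$ is not a tree, keeping only the edges of a spanning tree gives $|t(F,g)|\le(2/r)\eps^{j-2}$. If $F$ is a tree with $j\ge3$, first sum over two leaves, and bound the product of the two resulting row sums by the mean of their squares. This gives $|t(F,g)|\le\eps^{j-3}\Sigma(g)/n^2$. In all cases,
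\begin{equation}\label{tbound}
|t(F,g)|\le\eps^{j/2}\qquad\mbox{and}\qquad|t(F,g)|\le\Big(\frac{\Sigma(g)}{n^2}+\frac2r\Big)\eps^{\max(j-3,0)}.
\end{equation}

\medskip

We first dispose of very irregular $G$. For any $F$ with $j\ge4$, apply the second bound in (\ref{tbound}) to one component and the first bound to the others. This gives $|t(F,g)|\le(\Sigma(g)/n^2+2/r)\eps^{j/8}$. Among the $F$ with $j\le3$, those that are not trees contribute $O(1/r)$, and $\hom(P_3,g)=\Sigma(g)$. So (\ref{sum}) gives, for admissible $g$,
\begin{equation}\label{first}
\Phi(g)=1+\big(a(P_3)+O(\sqrt\eps)\big)\frac{\Sigma(g)}{n^2}+O(1/r).
\end{equation}

The row sums of $h$ are $k_x-\bar k$, where $\bar k$ is the mean of the $k_x$. Also $\sum|h_{xy}|\le2n^2/r$, and $\sum_y|h_{xy}|\le\min(n,k_x+s)$ for each $x$. The same statements hold for $h_0$, and $\Sigma(h_0)\le n/4$. So $h_0$ is admissible and $\Phi(h_0)=1+O(1/r)$.

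Suppose that $\Sigma(h)>\eps^4n^2$. Define $t_0>0$ by $t_0^2\Sigma(h)=\eps^6n^2$. Then $t_0<\eps$, so $t_0h$ is admissible, and (\ref{first}) gives $\Phi(t_0h)\le1-\kappa\eps^6/4$. By (\ref{concave}),
$$
\Phi(h)\le\Phi(t_0h)^{1/t_0}\le1-\kappa\eps^6/4<\Phi(h_0).
$$

\medskip

We may now assume that $\Sigma(h)\le\eps^4n^2$. Then every $k_x$ is at most $\eps n/2$ and $h$ is admissible. We apply Section \ref{sec-count} with $\Delta=\eps n$. Put
$$
\Theta=\sigma/n^2+\tau/n^3,
$$
so that $\Theta\ge n^{-3}$.

Let $F$ be connected. Write $h=H^\circ-\rho J-(1-\rho){\rm Id}$, and expand $\hom(F,h)$ into $3^m$ terms, in which each edge is kept, deleted or contracted. If the resulting multigraph has $\ell$ components then at least $\ell-1$ edges were deleted, so its coefficient is at most $(\Delta/n)^{\ell-1}$ in absolute value. If $F$ is a tree then the resulting multigraph is a forest. Lemma \ref{lem-count} and (\ref{nu}) therefore give
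\begin{equation}\label{lip}
|\partial\hom(F,h)|\le\left\{\begin{array}{ll}K_2^m\Delta^{j-3}(\sigma+\tau/\Delta)&\mbox{if $F$ is a tree,}\\ K_2^m\Delta^{j-3}(\sigma+\tau)&\mbox{otherwise.}\end{array}\right.
\end{equation}
If $j=2$ the difference is zero, and $\partial\hom(P_3,h)=\partial\Sigma(h)=\sigma$. So for every connected $F$,
$$
|\partial t(F,h)|\le K_2^m\,\Theta\,\eps^{\max(j-4,0)}.
$$
We now add up the contributions to $\partial\Phi=\Phi(h)-\Phi(h_0)$, according to the value of $j$.

Suppose that $j\ge5$. Telescoping over the components and using (\ref{tbound}), we get $|\partial t(F,h)|\le jK_2^m\Theta\eps^{(j-4)/2}\le jK_2^m\Theta\eps^{j/10}$. By (\ref{sum}), all these terms together contribute $O(\sqrt\eps\,\Theta)$.

Suppose that $j=4$. A disconnected $F$ has two components on two vertices each, and contributes nothing. The connected $F$ that are not trees contribute $O(\eps\Theta)$, by (\ref{lip}) and (\ref{sum}). For the star, $\hom(F,h)=\sum_x(k_x-\bar k)^3$, so its contribution is $O(\eps\Theta)$ by (\ref{degfn}). The path contributes $o(\Theta)$, because $a(P_4)=o(1)$.

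Suppose that $j=3$. The terms with $m\ge4$ contribute $O(\Theta/n)$. The path with one edge doubled has $\partial\hom(F,h)=(1-2\rho)\sigma$, so it also contributes $O(\Theta/n)$. This leaves $P_3$ and $K_3$. The number of two-edge paths in $H$, induced or not, exceeds the number in $H_0$ by $\sigma/2$. Hence the number of triangles exceeds that in $H_0$ by $\sigma/6-\tau/3$. Expanding the product over the edges of a triangle gives
$$
\partial\hom(K_3,h)=6\left(\frac\sigma6-\frac\tau3-\frac{\rho\sigma}{2}\right)=(1-3\rho)\sigma-2\tau.
$$

Altogether,
\begin{eqnarray*}
\partial\Phi&=&a(P_3)\frac{\sigma}{n^2}-2a(K_3)\frac{\tau}{n^3}+\big(O(\sqrt\eps)+o(1)\big)\Theta+O(2^{-m_0})\\
&\le&-\big(\kappa-O(\sqrt\eps)-o(1)\big)\Theta+O(2^{-m_0}).
\end{eqnarray*}
Since $\Theta\ge n^{-3}$ and $m_0$ is linear in $n$, this is negative when $\eps$ is small and $r_0$ is large. Hence $R(G,p)<R(T,p)$. \qed

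\end{document}
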